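\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ot}{\otimes}
\newcommand{\bs}{\backslash}
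\newcommand{\cotens}[1]{\mathbin{\square_{#1}}}
\newcommand{\dc}[1]{\llbracket #1\rrbracket}

\title{The Schlichting completion for locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed quantum subgroup $\HH$ of a locally compact quantum group $\GG$ can be made compact by completing $\GG$, without changing $\GG/\HH$, if and only if $L^2(\GG/\HH)$ is a direct sum of finite dimensional representations of $\HH$. We classify all such completions. For open quantum subgroups they are algebraic quantum groups, and for discrete $\GG$ the smallest one is the Schlichting completion of Skalski, Vergnioux and Voigt. We also give a categorical proof of their property (RT), with a sharp constant.
\end{abstract}

\maketitle

\section{Introduction}

If a subgroup $\Lambda$ of a discrete group $\Gamma$ has finite orbits on $\Gamma/\Lambda$, then the closure of $\Gamma$ in the permutation group of $\Gamma/\Lambda$ is locally compact, and the closure of $\Lambda$ is compact and open. This is the Schlichting completion \cite{Sch80}, \cite{Tza03}. It changes neither the homogeneous space nor the Hecke algebra, and so it turns questions about Hecke operators into questions about a regular representation. It is the smallest totally disconnected completion of the pair. The largest is due to Belyaev, and those in between were described by Reid and Wesolek \cite{RW19}.

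Skalski, Vergnioux and Voigt extended the construction to Hecke pairs of discrete quantum groups. They obtain an algebraic quantum group in the sense of Van Daele \cite{VD98}, with a compact open quantum subgroup \cite[Theorem 4.13]{SVV}. From this they deduce the boundedness of Hecke operators and a property of the fusion rules called (RT), for which they raise the problem of finding a categorical proof. The closest later work is that of Rollier, who reconstructs algebraic quantum groups from categories of bimodules over a discrete quantum space \cite{Rol24}, and proves that a locally compact quantum group acting properly on such a space is algebraic \cite{Rol25}. In all these results the space acted upon is a product of matrix algebras.

\bigskip

In this article we remove the discreteness assumptions, both on the quantum group and on the homogeneous space. For an arbitrary closed quantum subgroup $\HH$ of an arbitrary locally compact quantum group $\GG$, we prove that the following are equivalent:
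\begin{itemize}
\item[--] $L^2(\GG/\HH)$ is a direct sum of finite dimensional representations of $\HH$;
\item[--] $(\GG,\HH)$ maps densely to a locally compact pair $(\KK,\LL)$ with $\LL$ compact and $\KK/\LL=\GG/\HH$.
\end{itemize}
We assume no regularity or coamenability, and no invariant measure on $\GG/\HH$. The completions need not be algebraic, so the method of \cite{SVV} does not apply. Instead we compactify $\HH$ first and define $\KK$ as the balanced product $\GG\times_\HH\LL$. The main point is that left translation by $\HH$ on this space extends to $\LL$. This provides the coproduct and the right Haar weight.

\bigskip

The article is organized as follows. Section~\ref{sec_prelim} contains preliminaries. In Section~\ref{sec_hecke} we take the first condition above as the definition of a Hecke pair. We show that it produces a compactification of $\HH$ acting on $\GG/\HH$ and a $\GG$-invariant weight, see Propositions~\ref{prp_compact} and~\ref{prp_weight}.

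Section~\ref{sec_completion} contains the construction and the main result, Theorem~\ref{thm_main}. Besides the equivalence, this theorem classifies the completions of a given pair and shows that there is a smallest and a largest one. All of them have the same bounded Hecke operators as the original pair, see Corollary~\ref{crl_hecke}.

In Section~\ref{sec_open} we treat open quantum subgroups. By Theorem~\ref{thm_open} the Hecke condition then means that $\HH$ has finite orbits on $\GG/\HH$, and every completion is algebraic. For discrete $\GG$ this recovers \cite[Theorem 4.13]{SVV}. Finally, Theorem~\ref{thm_RT} gives the categorical proof of property (RT), with an explicit constant which is attained in examples.

\section{Preliminaries}\label{sec_prelim}

We refer to \cite{KV03} for locally compact quantum groups, to \cite{NT13} for compact ones, and to \cite{Str81} for Connes cocycles and operator valued weights. The symbol $\odot$ denotes algebraic tensor products, ``weak'' means $\sigma$-weak, and nsf stands for normal, semifinite and faithful.

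\subsection{Morphisms and actions}

We write $\varphi$ and $\psi=\varphi R$ for the Haar weights, $R$ for the unitary antipode, $\tau$ for the scaling group and $\delta$ for the modular element. The coproduct is $\Delta(x)=W^*(1\ot x)W$. A \emph{representation} of $\GG$ is a unitary $V\in L^\infty(\GG)\ot B(K)$ with $(\Delta\ot\id)(V)=V_{23}V_{13}$, so the regular representation is $W^*$. Actions are on von Neumann algebras, and on the left unless stated otherwise.

A morphism $\HH\to\GG$ is given by a nondegenerate $*$-homomorphism $\pi_\HH:C_0^u(\GG)\to M(C_0(\HH))$ intertwining the coproducts \cite{MRW12}. For the identity morphism this is the reducing map $\pi_\GG$. A morphism yields commuting left and right actions $\ell$, $r$ of $\HH$ on $L^\infty(\GG)$, determined by
\[
\ell\pi_\GG=(\pi_\HH\ot\pi_\GG)\Delta^u,\qquad r\pi_\GG=(\pi_\GG\ot\pi_\HH)\Delta^u.
\]
They intertwine the scaling groups and are exchanged by the unitary antipodes. Conversely, every action $\ell$ with $(\id\ot\Delta)\ell=(\ell\ot\id)\Delta$ comes from a unique morphism. An action $\alpha$ and a representation $V$ of $\GG$ have restrictions $\alpha_\HH$ and $V^\HH$, which satisfy
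\begin{align}
(\ell\ot\id)\alpha&=(\id\ot\alpha)\alpha_\HH, & (r\ot\id)\alpha&=(\id\ot\alpha_\HH)\alpha,\label{eq_res_act}\\
(\ell\ot\id)(V)&=V_{23}V^\HH_{13}, & (r\ot\id)(V)&=V^\HH_{23}V_{13}.\label{eq_res_rep}
\end{align}

Closed quantum subgroups are meant in the sense of Vaes \cite{DKSS12}: the dual morphism extends to a normal embedding $L^\infty(\hat\HH)\to L^\infty(\hat\GG)$. For compact $\HH$ this says that the restriction of $W^*$ contains every irreducible representation of $\HH$. The fixed point algebras of $r$ and $\ell$ are denoted $L^\infty(\GG/\HH)$ and $L^\infty(\HH\bs\GG)$.

A weight $\theta$ is \emph{invariant} under $\alpha$ if $\theta((\omega\ot\id)\alpha(x))=\theta(x)$ for all normal states $\omega$ and all $x\geq0$ with $\theta(x)<\infty$. We use three known facts.

\begin{enumerate}
\item[(F1)] An action $\alpha$ on $B$ has a canonical implementation $X$ on the standard Hilbert space $L^2(B)$. This is a representation with $\alpha(x)=X(1\ot x)X^*$, independent of the weight used to construct it \cite{Vae01}. If $\theta$ is an invariant nsf weight with GNS map $\eta$, then
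\[
(\omega\ot\id)(X)\,\eta(x)=\eta((\omega\ot\id)\alpha(x)),
\]
see \cite[Appendix]{RV14} and \cite[Section 7]{Eno10}.
\item[(F2)] The Connes cocycle of two invariant nsf weights takes values in the fixed point algebra \cite[Section 3]{ET16}.
\item[(F3)] If $\HH\subset\GG$ is closed, then $T=(\id\ot\varphi_\HH)r$ is an nsf operator valued weight from $L^\infty(\GG)$ to $L^\infty(\GG/\HH)$ \cite{KKS18}. For every nsf weight $\theta$ on $L^\infty(\GG/\HH)$ we have
\[
r\big((D(\theta T):D\psi)_t\big)=(D(\theta T):D\psi)_t\ot\delta_\HH^{-it},
\]
see \cite[Section 8]{Kus02} and \cite[Section 3]{BCV20}.
\end{enumerate}

Given a right action $\gamma$ of $\HH$ on $A$ and a left action $\alpha$ on $B$, we put
\[
A\cotens{\HH}B=\{y\in A\ot B\mid(\gamma\ot\id)(y)=(\id\ot\alpha)(y)\}.
\]
By \cite[Theorem 2.7]{Vae01} we have $A\cotens{\HH}L^\infty(\HH)=\gamma(A)$.

\subsection{Compactifications}

A \emph{compactification} of $\HH$ is a compact quantum group $\LL$ with a morphism $\HH\to\LL$ such that $\pi_\HH$ is injective on the Hopf $*$-algebra $\Pol(\LL)$, compare \cite{Sol05}. Classically this means that $\HH$ has dense image. We regard $\Pol(\LL)$ as a subalgebra of both $L^\infty(\HH)$ and $L^\infty(\LL)$, and we order compactifications by inclusion inside $L^\infty(\HH)$. The Haar state of $\LL$ is denoted $h$.

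\begin{lemma}\label{lem_density}
Let $\LL$ be a compactification of $\HH$. Actions of $\LL$ and their restrictions to $\HH$ have the same fixed points, the same invariant von Neumann subalgebras and the same equivariant normal completely positive maps. Moreover $A\cotens{\LL}B=A\cotens{\HH}B$.
\end{lemma}

\begin{proof}
All these properties pass from $\LL$ to $\HH$ by restriction. For the converse let $\omega\in L^\infty(\LL)_*$. The norm closure of $\Pol(\LL)$ in $L^\infty(\HH)$ is a Woronowicz $C^*$-algebra, so it maps onto the reduced $C^*$-algebra of $\LL$. By the Hahn--Banach and Goldstine theorems there is a bounded net $\omega_k\in L^\infty(\HH)_*$ converging to $\omega$ pointwise on $\Pol(\LL)$.

Let $\alpha$ be an action of $\LL$ on $B$. The functionals $\theta\in B_*$ for which $(\id\ot\theta)\alpha(B)$ is a finite dimensional subspace of $\Pol(\LL)$ are norm dense, and they satisfy $(\id\ot\theta)\alpha_\HH=(\id\ot\theta)\alpha$. Since the net is bounded, we get
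\[
(\omega_k\ot\id)\alpha_\HH(b)\longrightarrow(\omega\ot\id)\alpha(b)\quad\text{weakly, for every }b\in B.
\]
The same net works for all left and right actions. Each assertion follows by passing to the limit.
\end{proof}

In particular an action of $\HH$ has at most one extension to $\LL$.

\begin{lemma}\label{lem_extension}
Let $\alpha$ be an action of $\HH$ on $B$ with a faithful family of invariant normal states. If $\Bb=\{b\in B\mid\alpha(b)\in\Pol(\LL)\odot B\}$ is weakly dense, then $\alpha$ extends to $\LL$.
\end{lemma}

\begin{proof}
Coassociativity and injectivity of $\alpha$ make $\Bb$ a comodule $*$-algebra over $\Pol(\LL)$. Let $(K,\xi)$ be the GNS space of an invariant normal state. By invariance the formula
\[
Z(\zeta\ot b\xi)=\alpha(b)(\zeta\ot\xi),\qquad \zeta\in L^2(\LL),\ b\in\Bb,
\]
defines an isometry of $L^2(\LL)\ot K$. It is unitary because $\alpha(\Bb)(\Pol(\LL)\ot1)$ spans $\Pol(\LL)\odot\Bb$, and $Z(1\ot b)Z^*=\alpha(b)$ for $b\in\Bb$. Summing over the given states, we see that $\alpha|_\Bb$ extends to a normal embedding $B\to L^\infty(\LL)\ot B$. This is the required action.
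\end{proof}

\section{Locally compact quantum Hecke pairs}\label{sec_hecke}

In this section we define Hecke pairs and derive the structure needed to complete them. From now on $\HH$ is a closed quantum subgroup of $\GG$, and
\[
M=L^\infty(\GG),\quad N=L^\infty(\GG/\HH),\quad N^\circ=L^\infty(\HH\bs\GG)=R(N),\quad D=N\cap N^\circ.
\]
Then $\GG$ acts on $N$ by $\Delta$, and the restriction of this action to $\HH$ is $\ell$.

\subsection{The Hecke condition}

\begin{definition}\label{def_hecke}
We call $(\GG,\HH)$ a \emph{Hecke pair} if the canonical implementation $X^\HH$ of the action of $\HH$ on $N$ is a direct sum of finite dimensional representations.
\end{definition}

For discrete $\GG$ this agrees with the notion of \cite{SVV}, see Remark~\ref{rk_discrete}. The coefficients of a finite dimensional representation generate a compact quantum group only when its conjugate matrix is invertible. We need not assume this, because the scaling group acts on $N$. The link between these two properties is studied in \cite{DDS19}.

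\begin{proposition}\label{prp_compact}
The pair $(\GG,\HH)$ is a Hecke pair iff the action of $\HH$ on $N$ extends to some compactification of $\HH$. In that case there is a smallest such compactification $\LL_0$, and $\Pol(\LL_0)$ is the $*$-algebra generated by the coefficients of the irreducible summands of $X^\HH$.
\end{proposition}

\begin{proof}
Assume that $(\GG,\HH)$ is a Hecke pair. The scaling group of $\GG$ preserves $N$. Let $(w_t)$ be its standard implementation on $L^2(N)$. Since $\ell\tau_t=(\tau_t\ot\tau_t)\ell$ and $X^\HH$ is canonical, we have $(\tau_t\ot\Ad w_t)(X^\HH)=X^\HH$. Hence $\Ad w_t$ preserves the von Neumann algebra generated by the second leg of $X^\HH$. This algebra is a product of matrix algebras, and by continuity $\Ad w_t$ preserves each of them.

Therefore, if $u^*$ is an irreducible summand of $X^\HH$, the entries $u_{ij}$ span a finite dimensional $\tau$-invariant space. They and their adjoints are thus entire analytic, and
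\[
u_{ij}^*=S(u_{ji})=\tau_{-i/2}(R(u_{ji})).
\]
The matrix $(R(u_{ji}))_{ij}$ is unitary and $\tau_{-i/2}$ is multiplicative on entire elements. So $(u_{ij}^*)_{ij}$ is invertible. By Woronowicz' criterion \cite[Section 1.1]{NT13}, the entries of all these matrices $u$ generate the Hopf $*$-algebra of a compactification $\LL_0$. By construction $X^\HH$ extends to a representation of $\LL_0$. Conjugation by this representation is an action on $B(L^2(N))$, and it preserves $N$ by Lemma~\ref{lem_density}.

Conversely, let $\lambda$ be an extension of $\ell|_N$ to a compactification $\LL$. By Lemma~\ref{lem_density}, $E_D=(h\ot\id)\lambda$ is a faithful normal conditional expectation of $N$ onto $D$. For any nsf weight $\theta_0$ on $D$, the weight $\theta_0E_D$ is invariant under both $\LL$ and $\HH$. By (F1) and \eqref{eq_res_act}, $X^\HH$ is then the restriction of a representation of $\LL$. So it is a direct sum of finite dimensional representations, and $\Pol(\LL_0)\subset\Pol(\LL)$.
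\end{proof}

\subsection{The invariant weight}\label{sec_weight}

Let $\LL$, $\lambda$ and $E_D$ be as in the last paragraph of the proof, and put $L=L^\infty(\LL)$. Applying the unitary antipodes to $\lambda$, we find that the right action $r$ of $\HH$ on $N^\circ$ extends to a right action
\[
j:N^\circ\to N^\circ\ot L.
\]

\begin{proposition}\label{prp_weight}
There is an nsf weight $\mu$ on $N$ with $\mu E_D=\mu$ and $\mu T=\varphi$. For every von Neumann algebra $B$, every $Z\in(B\ot N)_+$ and every normal state $\Omega$ on $B\ot M$ we have
\begin{equation}\label{eq_complete}
\mu\big((\Omega\ot\id)(\id\ot\Delta)(Z)\big)=\mu\big((\Omega(\,\cdot\ot1)\ot\id)(Z)\big).
\end{equation}
In particular $\mu$ is invariant under $\GG$, $\LL$ and $\HH$.
\end{proposition}

\begin{proof}
Put $\theta=\theta_0E_D$ as above, and $u_t=(D\varphi:D(\theta T))_t$. Since $\ell$ commutes with $T$, the weight $\theta T$ is invariant under $\ell$. So is $\varphi$, hence $u_t\in N^\circ$ by (F2). On the other hand $(D\varphi:D\psi)_t$ is a scalar multiple of the one-dimensional representation $\delta^{-it}$. By \eqref{eq_res_rep}, (F3) and the chain rule there are unitaries $v_t\in L^\infty(\HH)$ with
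\[
r(u_t)=u_t\ot v_t.
\]
The normal conditional expectation $E^\circ=(\id\ot h)j$ satisfies $(E^\circ\ot\id)r(b)=E^\circ(b)\ot1$ for $b\in N^\circ$. Hence $E^\circ(u_t)\ot v_t=E^\circ(u_t)\ot1$. For small $t$ we have $E^\circ(u_t)\neq0$, so $v_t=1$ and $u_t\in D$.

The modular group of $\theta T$ restricts on $D$ to that of $\theta_0$. The cocycle identity therefore gives $u_t\in D$ for all $t$. By Connes' converse theorem, $u_t=(D\mu_0:D\theta_0)_t$ for an nsf weight $\mu_0$ on $D$. Put $\mu=\mu_0E_D$. Then $(D(\mu T):D(\theta T))_t=u_t$, that is, $\mu T=\varphi$.

Identity \eqref{eq_complete} follows from this, compare \cite[Lemma 3.7]{BCV20}. Indeed it holds for $\varphi$ on $M$ by \cite[Proposition 3.1]{KV03}. Since $(\id\ot T)\Delta=\Delta T$, it holds for $\mu$ whenever $Z=(\id\ot T)(Z')$ with $Z'\geq0$. By semifiniteness there are $x_i\in M_+$ with $\sum_iT(x_i)=1$. An arbitrary $Z$ is then the sum of the elements $(\id\ot T)(Z^{1/2}(1\ot x_i)Z^{1/2})$.
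\end{proof}

By symmetry, $\nu=\mu R$ is an nsf weight on $N^\circ$ which is invariant under $j$ and satisfies the mirror image of \eqref{eq_complete}.

\subsection{Adapted compactifications}

\begin{definition}\label{def_adapted}
A compactification $\LL$ of $\HH$ is \emph{adapted} to $\GG$ if
\begin{enumerate}
\item the action of $\HH$ on $N$ extends to $\LL$, and
\item there are representations $Y$ of $\GG$ and $Y'$ of $\LL$ on the same Hilbert space, with the same restriction to $\HH$, such that $Y'$ contains every irreducible representation of $\LL$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem_adapted}
For a Hecke pair, $\LL_0$ is the smallest adapted compactification. There is also a largest one.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be the canonical implementations of the actions of $\GG$ and $\LL_0$ on $N$. Computing them by (F1) with the weight $\mu$, we see that both restrict to $X^\HH$. Every irreducible representation of $\LL_0$ occurs in a tensor product of copies of $X'$ and its contragredient. Let $Y'$ be the direct sum of all these products, and build $Y$ from $X$ in the same way. Restriction respects these operations, so $\LL_0$ is adapted. It is smallest by Proposition~\ref{prp_compact}.

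The algebras $\Pol(\LL)$, with $\LL$ adapted, together generate the Hopf $*$-algebra of a compactification. This one satisfies (1) because it lies above $\LL_0$. It satisfies (2) by taking the direct sum of all finite tensor products of the pairs $(Y,Y')$ chosen for the various $\LL$.
\end{proof}

\section{Completions}\label{sec_completion}

We now attach a locally compact quantum group to every adapted compactification, and then show that these quantum groups are exactly the completions of $(\GG,\HH)$. In Paragraphs~\ref{sec_coproduct} and~\ref{sec_haar} we fix an adapted compactification $\LL$, with representations $Y$, $Y'$ on a Hilbert space $K$, and keep the notation of Paragraph~\ref{sec_weight}.

\subsection{The coproduct}\label{sec_coproduct}

Consider the induced algebra
\[
Q=M\cotens{\HH}L=\{y\in M\ot L\mid(r\ot\id)(y)=(\id\ot\ell)(y)\}.
\]
It carries the action $\beta=\Delta\ot\id$ of $\GG$ and the right action $\rho=\id\ot\Delta_\LL$ of $\LL$. The fixed point algebra of $\rho$ is $N\ot1$, which we identify with $N$. The map $E=\id\ot h:Q\to N$ is a faithful, normal, $\GG$-equivariant conditional expectation.

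Put $\bar Y=Y'_{23}Y_{13}\in M\ot L\ot B(K)$. By \eqref{eq_res_rep}, applying $r$ to the first leg or $\ell$ to the second leg gives the same element $Y'_{34}Y^\HH_{24}Y_{14}$. So $\bar Y$ is a unitary in $Q\ot B(K)$. Counting $Q$ as a single leg, we have
\begin{equation}\label{eq_Ybar}
(\beta\ot\id)(\bar Y)=\bar Y_{23}Y_{13},\qquad(\rho\ot\id)(\bar Y)=Y'_{23}\bar Y_{13}.
\end{equation}

\begin{lemma}\label{lem_generation}
The von Neumann algebra $Q$ is generated by $N$ and the coefficients of $\bar Y$.
\end{lemma}

\begin{proof}
For $y\in Q$ put $w=(\id\ot h\ot\id)\big((Y'_{23})^*\rho(y)_{12}\big)\in Q\ot B(K)$. Invariance of $h$ gives $(\rho\ot\id)(w)=Y'_{23}w_{13}$. By \eqref{eq_Ybar} the element $\bar Y^*w$ is fixed by $\rho$, so $w\in\bar Y(N\ot B(K))$. Thus the coefficients of $w$ lie in the algebra generated. Since $Y'$ contains all irreducible representations, this algebra contains $(\id\ot h)((1\ot c)\rho(y))$ for all $c\in\Pol(\LL)$ and $y\in Q$. These elements span the spectral subspaces of $\rho$, whose sum is weakly dense.
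\end{proof}

\begin{lemma}\label{lem_lambda}
The action $\beta_\HH$ of $\HH$ on $Q$ extends to an action $\lambda$ of $\LL$, and $(\lambda\ot\id)(\bar Y)=\bar Y_{23}Y'_{13}$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem_extension}. The states $\omega E_DE$, with $\omega$ a normal state on $D$, are $\HH$-invariant and form a faithful family. The $*$-algebra $\Bb$ contains the spectral subspaces of the action of $\LL$ on $N$. By \eqref{eq_Ybar} we have $(\beta_\HH\ot\id)(\bar Y)=\bar Y_{23}Y^\HH_{13}$, and $Y^\HH$ is the restriction of $Y'$. So $\Bb$ also contains the coefficients of $\bar Y$ at vectors in finite dimensional subrepresentations of $Y'$. It is weakly dense by Lemma~\ref{lem_generation}. The formula for $\lambda$ holds on these coefficients, hence in general.
\end{proof}

On $N$ this action agrees with the earlier $\lambda$, by uniqueness of extensions. We define
\begin{equation}\label{eq_coproduct}
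\bar\Delta=(\id\ot\lambda)\beta:Q\to M\ot L\ot Q.
\end{equation}
Classically, a point of $G\times_HL$ is the class of a pair $(g,l)$, and it multiplies a second point by letting first $l$ and then $g$ act.

\begin{proposition}\label{prp_coproduct}
The map $\bar\Delta$ takes values in $Q\ot Q$, is coassociative, and satisfies
\begin{equation}\label{eq_equivariance}
(\beta\ot\id)\bar\Delta=(\id\ot\bar\Delta)\beta,\qquad(\lambda\ot\id)\bar\Delta=(\id\ot\bar\Delta)\lambda.
\end{equation}
\end{proposition}

\begin{proof}
We apply \eqref{eq_res_act} to $\beta$ and then to $\lambda$, using $\lambda_\HH=\beta_\HH$:
\[
(r\ot\id\ot\id)\bar\Delta=\big(\id\ot(\id\ot\lambda)\beta_\HH\big)\beta=\big(\id\ot(\ell\ot\id)\lambda\big)\beta=(\id\ot\ell\ot\id)\bar\Delta.
\]
So $\bar\Delta(Q)\subset Q\ot Q$. Both sides of the first identity in \eqref{eq_equivariance} equal $(\Delta\ot\lambda)\beta$. Thus $\bar\Delta$ is $\GG$-equivariant, where $\GG$ acts on the first factor of $Q\ot Q$. It is then $\HH$-equivariant, and $\LL$-equivariant by Lemma~\ref{lem_density}. This is the second identity. Finally
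\[
(\bar\Delta\ot\id)\bar\Delta=\big(\id\ot(\lambda\ot\id)\bar\Delta\big)\beta=\big(\id\ot(\id\ot\bar\Delta)\lambda\big)\beta=(\id\ot\bar\Delta)\bar\Delta.\qedhere
\]
\end{proof}

\subsection{The Haar weights}\label{sec_haar}

Since $\beta_\HH=\ell\ot\id$, Lemma~\ref{lem_density} identifies the fixed point algebra of $\lambda$ as
\[
Q\cap(N^\circ\ot L)=N^\circ\cotens{\HH}L=N^\circ\cotens{\LL}L=j(N^\circ).
\]
Hence $F=(h\ot\id)\lambda$ is a faithful normal conditional expectation of $Q$ onto $j(N^\circ)$. We obtain two nsf weights on $Q$:
\[
\bar\varphi=\mu\circ E,\qquad\bar\psi=\nu\circ j^{-1}\circ F.
\]

\begin{proposition}\label{prp_haar}
The weight $\bar\varphi$ is left invariant and $\bar\psi$ is right invariant. Hence $(Q,\bar\Delta)$ is a locally compact quantum group, which we denote by $\GG\times_\HH\LL$.
\end{proposition}

\begin{proof}
Let $y\in Q_+$ and let $\Omega$ be a normal state on $Q$. Extend $\Omega$ to a normal state on $M\ot L$, with marginals $\omega_M$ and $\omega_L$.

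The map $E$ is $\LL$-equivariant by Lemma~\ref{lem_density}, so $(\id\ot E_DE)\lambda=1\ot E_DE(\,\cdot\,)$. It follows that
\[
E_DE\big((\Omega\ot\id)\bar\Delta(y)\big)=E_D\big((\omega_M\ot\id)\Delta(E(y))\big).
\]
Applying $\mu$ and Proposition~\ref{prp_weight}, we get $\bar\varphi((\Omega\ot\id)\bar\Delta(y))=\bar\varphi(y)$.

Next write $F(y)=j(b)$ with $b\in N^\circ_+$. The element $\beta(j(b))=(\Delta\ot\id)j(b)$ lies in $N^\circ\ot Q$. By \eqref{eq_res_act} it belongs to $N^\circ\cotens{\HH}Q$, which equals $N^\circ\cotens{\LL}Q$ by Lemma~\ref{lem_density}. Together with \eqref{eq_equivariance} this gives
\[
(F\ot\id)\bar\Delta(y)=\bar\Delta(j(b))=(\id\ot\lambda)\beta(j(b))=(j\ot\id)\beta(j(b)).
\]
Now we use the mirror image of \eqref{eq_complete}, and then the invariance of $\nu$ under $j$:
\[
\bar\psi\big((\id\ot\Omega)\bar\Delta(y)\big)=\nu\big((\id\ot\Omega)(\Delta\ot\id)j(b)\big)=\nu\big((\id\ot\omega_L)j(b)\big)=\nu(b)=\bar\psi(y).\qedhere
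\]
\end{proof}

\subsection{The classification theorem}

Suppose that a compactification $\LL$ of $\HH$ is a closed quantum subgroup of a locally compact quantum group $\KK$, and that we are given a morphism $\GG\to\KK$. From here on $\pi_\KK$, $\pi_\GG$, $\pi_\LL$, $\pi_\HH$ denote the corresponding maps defined on $C_0^u(\KK)$. We put
\[
E^u=(\id\ot h\pi_\LL)\Delta^u,\qquad\Phi=(\pi_\GG\ot\pi_\LL)\Delta^u.
\]
The range of $E^u$ is the algebra of continuous functions vanishing at infinity on $\KK/\LL$, and $\pi_\GG$ pulls them back to $\GG$.

\begin{definition}\label{def_completion}
We call $(\KK,\LL)$ a \emph{completion} of $(\GG,\HH)$ if the two composite morphisms $\HH\to\KK$ agree, and the pull-back induces an isomorphism of homogeneous spaces. The latter means that there is a $*$-isomorphism $\iota:L^\infty(\KK/\LL)\to N$ with $\iota\pi_\KK E^u=\pi_\GG E^u$.
\end{definition}

\begin{theorem}\label{thm_main}
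Let $\HH$ be a closed quantum subgroup of a locally compact quantum group $\GG$.
\begin{enumerate}
\item The pair $(\GG,\HH)$ has a completion if and only if it is a Hecke pair.
\item Up to isomorphism, its completions are exactly the pairs $(\GG\times_\HH\LL,\LL)$ with $\LL$ adapted.
\item If $\LL_1\leq\LL_2$ are adapted, then $L^\infty(\GG\times_\HH\LL_1)\subset L^\infty(\GG\times_\HH\LL_2)$, compatibly with the coproducts. In this sense a Hecke pair has a smallest and a largest completion.
\end{enumerate}
We call the smallest one, $(\GG\times_\HH\LL_0,\LL_0)$, the Schlichting completion of $(\GG,\HH)$.
\end{theorem}

\begin{proof}
We start with (2). Let $\LL$ be adapted and $\KK=\GG\times_\HH\LL$. By \eqref{eq_equivariance} the actions $\beta$ and $\lambda$ define morphisms $\GG\to\KK$ and $\LL\to\KK$. They agree on $\HH$ because $\beta_\HH=\lambda_\HH$.

By \eqref{eq_Ybar} and Lemma~\ref{lem_lambda}, $\bar Y$ is a representation of $\KK$ whose restriction to $\LL$ is $Y'$. Tensoring the regular representation of $\KK$ with $\bar Y$ gives a multiple of the regular representation. By Frobenius reciprocity, its restriction to $\LL$ therefore contains all irreducible representations. So $\LL$ is a closed quantum subgroup of $\KK$.

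Formula \eqref{eq_coproduct} can be rewritten as $(\pi_\KK\ot\pi_\KK)\Delta^u=(\Phi\ot\pi_\KK)\Delta^u$. By the cancellation property, the slices $(\id\ot\omega\pi_\KK)\Delta^u(x)$ with $\omega\in Q_*$ span a dense subspace of $C_0^u(\KK)$. Hence
\begin{equation}\label{eq_Phi}
\pi_\KK=\Phi.
\end{equation}
It follows that right translation by $\LL$ is $\rho$, so $L^\infty(\KK/\LL)=N\ot1$. It also follows that $\pi_\KK E^u=\pi_\GG E^u(\,\cdot\,)\ot1$. Thus $(\KK,\LL)$ is a completion.

Conversely let $(\KK,\LL)$ be any completion, and let $\beta'$, $\lambda'$ be the left translation actions of $\GG$, $\LL$ on $L^\infty(\KK)$. The isomorphism $\iota$ is $\GG$-equivariant, since
\[
(\id\ot\iota)\beta'\pi_\KK E^u=(\pi_\GG\ot\pi_\GG E^u)\Delta^u=\Delta\pi_\GG E^u.
\]
So it transports $\lambda'$ to an extension of the action of $\HH$ on $N$. Taking for $Y$ and $Y'$ the restrictions of the regular representation of $\KK$, we see that $\LL$ is adapted.

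Since the two morphisms $\HH\to\KK$ agree, $\Phi$ takes values in $Q$. Let $E'$ be the canonical conditional expectation of $L^\infty(\KK)$ onto $L^\infty(\KK/\LL)$. Then
\[
E\Phi=\pi_\GG E^u=\iota E'\pi_\KK.
\]
As $E$ and $E'$ are normal and faithful, the normal extensions of $\Phi$ and $\pi_\KK$ to $C_0^u(\KK)^{**}$ have the same kernel. Hence $\Phi=\Psi\pi_\KK$ for a normal embedding $\Psi:L^\infty(\KK)\to Q$. Its range contains the coefficients of $\bar Y$, and it contains $N$ because $\Phi E^u=\pi_\GG E^u(\,\cdot\,)\ot1$. So $\Psi$ is onto by Lemma~\ref{lem_generation}.

The definition of $\Phi$ shows that $\Psi$ intertwines $\beta'$ with $\beta$, and that $(\Psi\ot\id)\Delta_\KK=(\id\ot\lambda')\beta'$. By Lemma~\ref{lem_density}, $\Psi$ also intertwines $\lambda'$ with $\lambda$. Hence $(\Psi\ot\Psi)\Delta_\KK=\bar\Delta\Psi$, and $\Psi$ is an isomorphism of quantum groups compatible with the morphisms from $\GG$ and $\LL$. This proves (2).

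Assertion (1) follows from (2), Proposition~\ref{prp_compact} and Lemma~\ref{lem_adapted}. For (3), the inclusion $L^\infty(\LL_1)\subset L^\infty(\LL_2)$ induces a $\GG$-equivariant inclusion $Q_1\subset Q_2$. It also lets us regard the action of $\LL_1$ on $Q_1$ as an action of $\LL_2$. By Lemma~\ref{lem_density} the inclusion $Q_1\subset Q_2$ is $\LL_2$-equivariant, so it respects \eqref{eq_coproduct}. We conclude by Lemma~\ref{lem_adapted}.
\end{proof}

The quantum group $\GG$ is dense in each of its completions, in the following sense.

\begin{corollary}\label{crl_hecke}
Let $(\KK,\LL)$ be a completion of $(\GG,\HH)$. Restriction of representations from $\KK$ to $\GG$ is fully faithful. In particular the von Neumann algebra of bounded $\GG$-equivariant operators on $L^2(\GG/\HH)$ is the corner $eL^\infty(\hat\KK)'e$, where $e$ is the projection of $L^2(\KK)$ onto $L^2(\KK/\LL)$.
\end{corollary}

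\begin{proof}
A fixed point of $\beta$ has the form $1\ot c$, with $c\in L$ fixed by $\HH$. It is scalar by Lemma~\ref{lem_density}. Let $V$ be a representation of $\KK$ and let $s$ commute with $V^\GG$. By \eqref{eq_res_rep}, $V(1\ot s)V^*$ is fixed by $\beta$, so it equals $1\ot s'$ for some $s'$. Applying $\bar\Delta\ot\id$ shows that $s'$ commutes with $V$, hence $s=s'$. Passing to direct sums gives the first assertion. The second follows because $\bar\varphi|_N=\mu$, so that $L^2(N)$ is a subrepresentation of the regular representation of $\KK$.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex_motion}
Let $\ZZ$ act on $\CC$ by an irrational rotation. Then $(\CC\rtimes\ZZ,\ZZ)$ is a Hecke pair with Schlichting completion $(\CC\rtimes\mathbb T,\mathbb T)$. This group has no compact open subgroup, so it is not an algebraic quantum group \cite{LVD08}.
\end{example}

\begin{example}
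Let $\HH\to\FF$ be a morphism of locally compact quantum groups, and let $\GG=\HH\bowtie\hat\FF$ be the generalized quantum double of \cite{BV05}. Then $L^\infty(\HH\bs\GG)=L^\infty(\hat\FF)$, and $\HH$ acts on it by conjugation with the bicharacter of the morphism. If the morphism factors through a compact quantum group, this action extends to a compactification of $\HH$. So $(\GG,\HH)$ is a Hecke pair by Proposition~\ref{prp_compact}. There is no restriction on $\FF$, and the homogeneous space may be of any type.
\end{example}

\section{Open quantum Hecke pairs}\label{sec_open}

In this section we show that for open quantum subgroups the completions are algebraic, which links Theorem~\ref{thm_main} with \cite{SVV}. We then turn to property (RT).

\subsection{Algebraic completions}

Recall from \cite{KKS16} that $\HH\subset\GG$ is \emph{open} if the morphism is given by a normal surjection $L^\infty(\GG)\to L^\infty(\HH)$. Such a quantum subgroup is closed. The support $p$ of the surjection is central and satisfies $R(p)=p$ and $\Delta(p)(1\ot p)=p\ot p$. We have $L^\infty(\HH)=pM$, $\ell=(p\ot1)\Delta$ and $r=(1\ot p)\Delta$, and the Haar weights of $\GG$ restrict to those of $\HH$.

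We say that $\HH$ has \emph{finite orbits} on $\GG/\HH$ if the projections $z\in D$ with $\dim(zN)<\infty$ have supremum $1$. Such a projection generates a finite dimensional ideal of $N$. So these projections form a directed set, and $N$ is then a product of matrix algebras.

The next proposition is known for groups \cite{LVD08}. It is close to the main result of \cite{Rol25}, where the discreteness of the space is a hypothesis. We give a direct proof.

\begin{proposition}\label{prp_algebraic}
Let $\LL$ be a compact open quantum subgroup of a locally compact quantum group $\KK$. Then $\LL$ has finite orbits on $\KK/\LL$, and $\KK$ is an algebraic quantum group.
\end{proposition}

\begin{proof}
In this proof $Q=L^\infty(\KK)$, the symbols $\Delta$, $\varphi$, $\psi$, $W$ refer to $\KK$, and $N$, $N^\circ$, $D$ refer to $(\KK,\LL)$. Let $q$ be the support of $\LL$, normalize $\varphi(q)=\psi(q)=1$, and let $\eta:\mathfrak n_\varphi\to L^2(\KK)$ be the GNS map. For $\omega\in Q_*$ put $\hat\omega=(\omega\ot\id)(W^*)$. These operators are dense in $\hat A=C_0(\hat\KK)$.

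Let $\Sigma$ be a finite set of irreducible representations of $\LL$. We write ${}_\Sigma Q$ and $Q_\Sigma$ for the corresponding spectral subspaces of the left and right actions of $\LL$. Let $e_\Sigma\in\hat A$ be the isotypical projection of the left action on $L^2(\KK)$. It commutes with $N^\circ$.

\emph{Step 1: compactness.} For $\omega'\in(qQ)_*$, the operator $q\hat\omega'$ belongs to the regular representation of $\LL$ on $qL^2(\KK)=L^2(\LL)$, so it is compact. The right action of $\LL$ is injective, so the functionals $(\omega\ot\omega')\Delta$ span a dense subspace of $Q_*$. Thus the products $\hat\omega'\hat\omega$ span a dense subspace of $\hat A$, and $q\hat A$ consists of compact operators.

Let $a=(\omega\ot\id)(W^*(1\ot q)W)\in N$, with $\omega\in Q_*^+$. Since $W$ is a multiplier of $\mathcal K(L^2(\KK))\ot\hat A$, the operator $e_\Sigma ae_\Sigma$ lies in the closed span of $\hat Aq\hat A$. So it is compact. The average $E_D(a)$ is of the same form as $a$. It therefore belongs to
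\[
I=\{d\in D\mid de_\Sigma\text{ is compact for all }\Sigma\},
\]
which is a two-sided ideal of $D$. This ideal is weakly dense. Indeed, if a projection $z\in D$ annihilates it, then $zaz=0$ for all such $a$, by faithfulness of $E_D$. Then $(1\ot z)\Delta(q)(1\ot z)=0$, and applying $\psi\ot\id$ gives $z=0$.

\emph{Step 2: finite orbits.} The ideal $I$ contains the spectral projections of its positive elements away from $0$, so its projections have supremum $1$. For such a projection $z$, the projection $ze_\Sigma$ has finite rank. Its range contains $\eta(z({}_\Sigma Q\cap\mathfrak n_\varphi))$, and ${}_\Sigma Q\cap\mathfrak n_\varphi$ is weakly dense in ${}_\Sigma Q$. So $z\,{}_\Sigma Q$ is a finite dimensional subspace of $\mathfrak n_\varphi$. In particular $zD$ is finite dimensional and $\varphi(z)<\infty$.

It follows that $D$ is a product of matrix algebras, and that $I$ contains the set $\Zz$ of central projections $z\in D$ with $\dim(zD)<\infty$. This set is $R$-invariant. Applying $R$ and the involution, we find that the four spaces
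\begin{equation}\label{eq_four}
z\,{}_\Sigma Q,\qquad{}_\Sigma Q\,z,\qquad z\,Q_\Sigma,\qquad Q_\Sigma\,z
\end{equation}
are finite dimensional for all $z\in\Zz$ and all $\Sigma$. In particular $\dim(zN)<\infty$, so $\LL$ has finite orbits.

\emph{Step 3: the dense subalgebra.} Let $\Aa$ be the union of the spaces $z({}_\Sigma Q\cap Q_\Sigma)z$, for $z\in\Zz$ and $\Sigma$ finite. It is an $R$-invariant $*$-algebra on which $\varphi$ and $\psi$ are finite. Each space in \eqref{eq_four} is a finite dimensional $D$-bimodule, invariant under both actions of $\LL$, and is therefore contained in $\Aa$. Hence $\Aa$ is weakly dense in $Q$, and $\eta(\Aa)$ is dense in $L^2(\KK)$.

For $a\in N\cap\mathfrak n_\varphi$ we have $a=(\id\ot\varphi)((1\ot q)\Delta(a))$. This is the coefficient of $W^*$ at $\eta(a)$ and $\eta(q)$, so $\|a\|^2\leq\varphi(a^*a)$. Thus $\varphi$ dominates on $N$ the trace which is $1$ on minimal projections. The same holds for $\psi$ on $N^\circ$.

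Let $z,w\in\Zz$, and let $c$ be the central support of $w$ in $N^\circ$. Then $\Delta(z)(c\ot1)$ is a projection in $N^\circ\ot N$. Its weight under $\psi\ot\varphi$ is $\psi(c)\varphi(z)<\infty$. So it has finite rank, and it lies below $1\ot z'$ for some $z'\in\Zz$. For $y\in z({}_\Sigma Q\cap Q_\Sigma)z$ we obtain
\[
\Delta(y)(w\ot1)=\Delta(y)(w\ot z')\in({}_\Sigma Q\,w)\odot(Q_\Sigma\,z')\subset\Aa\odot\Aa.
\]
Hence $\Delta(\Aa)(\Aa\ot1)\subset\Aa\odot\Aa$. The three analogous inclusions follow by applying $R$ and the involution, so $\Delta$ is a regular comultiplication on $\Aa$. It is full: the spectral projections onto ${}_\Sigma Q$ and $Q_\Sigma$ recover $y$ as a slice of $(q\ot1)\Delta(y)$ and of $\Delta(y)(1\ot q)$.

By \cite[Theorem 2.3]{VDW06}, a nondegenerate algebra with a full regular comultiplication and faithful left and right integrals is a regular multiplier Hopf algebra. So $\Aa$ is a multiplier Hopf $*$-algebra with positive integrals. By the density statements above, its associated locally compact quantum group is $\KK$.
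\end{proof}

\begin{theorem}\label{thm_open}
Let $\HH$ be an open quantum subgroup of a locally compact quantum group $\GG$. Then $(\GG,\HH)$ is a Hecke pair iff $\HH$ has finite orbits on $\GG/\HH$. In that case, for every completion $(\KK,\LL)$, the quantum subgroup $\LL$ is compact open and $\KK$ is an algebraic quantum group.
\end{theorem}

\begin{proof}
Since $\HH$ is open, $N$ carries a $\GG$-invariant nsf weight \cite[Lemma 3.1]{KKSS20}. Suppose that the orbits are finite. The spaces $zNz$, for projections $z\in D$ with $\dim(zN)<\infty$, are then finite dimensional and $\HH$-invariant. Their union is the algebraic direct sum of the blocks of $N$, which is dense in $L^2(N)$. By (F1), $(\GG,\HH)$ is a Hecke pair.

Conversely let $(\GG,\HH)$ be a Hecke pair and $(\KK,\LL)$ a completion. The projection $q=p\ot1$ is central in $Q$, and by \eqref{eq_Phi}
\[
q\,\pi_\KK(x)=(\pi_\HH\ot\pi_\LL)\Delta^u(x)=\ell(\pi_\LL(x)),\qquad x\in C_0^u(\KK).
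\]
So $\pi_\LL$ factors through the normal surjection $y\mapsto\ell^{-1}(qy)$ from $Q$ to $L$, and $\LL$ is open. We conclude by Proposition~\ref{prp_algebraic}, since the inclusion $D\subset N$ is the same for both pairs.
\end{proof}

\begin{remark}\label{rk_discrete}
For a discrete quantum group, having finite orbits is the Hecke condition of \cite{SVV}, see Propositions 3.5 and 3.7 there. The pair constructed in \cite[Theorem 4.13]{SVV} is a completion in our sense, by \cite[Proposition 4.11]{SVV}. The Hopf algebra of its compact open quantum subgroup is generated by the coefficients of the action of $\HH$ on $c_c(\GG/\HH)$, so it is $\Pol(\LL_0)$. By Theorem~\ref{thm_main} the two Schlichting completions coincide.
\end{remark}

\subsection{Property (RT)}

Let $\Lambda$ be a quantum subgroup of a discrete quantum group $\Gamma$. In this paragraph $\alpha,\beta,\gamma$ are irreducible corepresentations of $\Gamma$, and $d$ is the quantum dimension. We denote by $\beta\Lambda$, $\Lambda\beta$ and $\dc\beta$ the two cosets and the double coset of $\beta$ in the set of irreducible corepresentations. For a set $P$ of irreducibles, $v_P$ is the largest subobject of $v$ whose components all lie in $P$. As in \cite{SVV} we put $\kappa_\alpha=d((\bar\alpha\ot\alpha)_\Lambda)$.

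Property (RT) for $\beta$ asks for a constant $C_\beta$ such that $\kappa_\gamma\leq C_\beta\kappa_\alpha$ whenever $\gamma\subset\alpha\ot\beta$. For a Hecke pair, its validity for all $\beta$ is equivalent to the boundedness of all Hecke operators \cite[Theorem 3.32]{SVV}. It is obtained in \cite[Corollary 4.16]{SVV} from the completion.

Our only input is \cite[Corollary 3.12]{SVV}, which has a categorical proof given there. By additivity and conjugation it says that for every finite dimensional corepresentation $v$,
\begin{equation}\label{eq_kappa}
d((\bar\alpha\ot v)_\Lambda)=\frac{\kappa_\alpha}{d(\alpha)}\,d(v_{\alpha\Lambda}),\qquad
d((v\ot\bar\alpha)_\Lambda)=\frac{\kappa_{\bar\alpha}}{d(\alpha)}\,d(v_{\Lambda\alpha}).
\end{equation}

\begin{theorem}\label{thm_RT}
Assume that $\dc\beta$ is the disjoint union of finitely many cosets $\Lambda\beta_1,\dots,\Lambda\beta_n$, and put $m_\beta=\sum_id(\beta_i)^2/\kappa_{\bar\beta_i}$. If $\gamma$ occurs in $\alpha\ot\beta$ with multiplicity $c\geq1$, then
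\[
c\,\kappa_\gamma\leq m_\beta\,\kappa_\alpha\kappa_\beta\,\frac{d(\gamma)}{d(\alpha)d(\beta)}.
\]
In particular $\beta$ has property (RT) with $C_\beta=m_\beta\kappa_\beta$.
\end{theorem}

\begin{proof}
We estimate $x=d((\bar\alpha\ot\gamma)_{\dc\beta})$ from both sides. Splitting $\dc\beta$ into the cosets $\Lambda\beta_i$ and using both identities in \eqref{eq_kappa}, we get
\[
x=\sum_i\frac{d(\beta_i)}{\kappa_{\bar\beta_i}}\,d\big((\bar\alpha\ot\gamma\ot\bar\beta_i)_\Lambda\big)
\leq\sum_i\frac{d(\beta_i)}{\kappa_{\bar\beta_i}}\,\frac{\kappa_\alpha}{d(\alpha)}\,d(\gamma)d(\beta_i)
=m_\beta\kappa_\alpha\frac{d(\gamma)}{d(\alpha)}.
\]
On the other hand $\dc\beta$ contains $\beta\Lambda$, and $\bar\beta\ot\bar\alpha$ contains $c$ copies of $\bar\gamma$. Hence
\[
x\geq d\big((\bar\alpha\ot\gamma)_{\beta\Lambda}\big)=\frac{d(\beta)}{\kappa_\beta}\,d\big((\bar\beta\ot\bar\alpha\ot\gamma)_\Lambda\big)\geq\frac{d(\beta)}{\kappa_\beta}\,c\,\kappa_\gamma.
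\]
This proves the inequality. The last assertion follows from $d(\gamma)\leq d(\alpha)d(\beta)$.
\end{proof}

The number $m_\beta$ is the measure of $\dc\beta$ in $\Lambda\bs\Gamma$, in the sense of \cite[Definition 3.13]{SVV}. The proof uses only one of the two finiteness conditions defining the commensurator. The following variant of \cite[Example 3.15]{SVV} shows that the constant is sharp.

\begin{example}
Let $\Gamma_0$ be the dual of the Heisenberg group of order $n^3$, with $n$ prime. Let $\Lambda\subset\Gamma_0$ be the group of its $n^2$ characters, and let $\gamma$ be irreducible of dimension $n$. Then $\bar\gamma\ot\gamma$ is the sum of all characters, so $\kappa_\gamma=n^2$. Put $\Gamma=\Gamma_0*\ZZ$, with $a$ the generator of $\ZZ$. Since $\Lambda$ is finite, $(\Gamma,\Lambda)$ is a Hecke pair. For $\alpha=\gamma\ot a$ and $\beta=a^{-1}$ we have $\gamma=\alpha\ot\beta$, $\kappa_\alpha=\kappa_\beta=1$ and $m_\beta=n^2$. Thus $\kappa_\gamma=m_\beta\kappa_\beta\kappa_\alpha$.
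\end{example}

\end{document}
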